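\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\scrit}{s_{\textup{crit}}}

\begin{document}

\title[A short proof of well-posedness for the 2-$d$ Wick ordered NLW]
{A short proof of almost sure well-posedness for the 2-$d$ Wick ordered nonlinear wave equations}
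\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wick ordered nonlinear wave equations (NLW) on the two-dimensional torus with Gaussian random data. We give a short proof of the almost sure local well-posedness theorem of Oh and Thomann, including the exponential bound on the exceptional set and uniqueness at every subcritical regularity. The point is that, up to logarithms, Wick powers obey H\"older's inequality as if they were $L^p$ functions. Neither hypercontractivity nor the fractional Leibniz rule is needed. As an application, we recover the invariance of the Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear wave equations}

We study real-valued solutions of the defocusing nonlinear wave equations (NLW)
\begin{equation}\label{NLW}
\begin{cases}
\dt^2u-\Delta u+\rho u+u^{k}=0\\
(u,\dt u)|_{t=0}=(\phi_0,\phi_1),
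\end{cases}
\qquad (t,x)\in\R\times\T^2,
\end{equation}
where $\rho>0$ and $k=2m+1$ with $m\in\N$. The torus $\T^2=(\R/2\pi\Z)^2$ carries the normalized Lebesgue measure, and we write $\jb{n}=\sqrt{\rho+|n|^2}$ and $\jb{\nabla}=\sqrt{\rho-\Delta}$.

Oh and Thomann \cite{OT} proved that a renormalized version of \eqref{NLW} is almost surely well-posed on the support of its Gibbs measure. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Wick renormalization and the Gibbs measure}

The initial data are the random Fourier series
\begin{equation}\label{data}
(\phi_0^\omega,\phi_1^\omega)=\bigg(\sum_{n\in\Z^2}\frac{g_{0,n}(\omega)}{\jb{n}}e^{in\cdot x},\ \sum_{n\in\Z^2}g_{1,n}(\omega)e^{in\cdot x}\bigg).
\end{equation}
Here the $g_{j,n}$ are standard complex Gaussians on a probability space $(\Omega,P)$, independent apart from the relations $g_{j,-n}=\overline{g_{j,n}}$; in particular $g_{j,0}$ is a standard real Gaussian. The linear solution
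\[
z(t)=S(t)(\phi_0^\omega,\phi_1^\omega)=\cos(t\jb{\nabla})\phi_0^\omega+\frac{\sin(t\jb{\nabla})}{\jb{\nabla}}\phi_1^\omega
\]
lies in $C(\R;H^{-\eps}(\T^2))$ for all $\eps>0$, outside a null set which we discard. It is not a function, so its powers have to be renormalized.

Let $\PP_N$ be the projection onto the frequencies $|n|\le N$ and let $z_N=\PP_Nz$. The Gaussian variable $z_N(t,x)$ has variance
\[
\sigma_N=\sum_{|n|\le N}\jb{n}^{-2}\les\log(2N).
\]
With the Hermite polynomials $H_\ell$ of \eqref{gen} below, the Wick powers are
\[
\wick{z_N^\ell}=H_\ell(z_N;\sigma_N),\qquad \wick{z^\ell}=\lim_{N\to\infty}\wick{z_N^\ell}.
\]
The limit is constructed in Proposition \ref{PROP:wick}. Note that $\wick{z^0}=1$.

A classical theorem of Nelson \cite{Nelson} (see also \cite{Simon,DPT}) states that
\begin{equation}\label{nelson}
R_N=\exp\bigg(-\frac1{k+1}\int_{\T^2}H_{k+1}(\PP_N\phi_0^\omega;\sigma_N)\,dx\bigg)\longrightarrow R\quad\text{in }L^2(\Omega),
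\end{equation}
with $R>0$ almost surely. The Gibbs measure is the law of \eqref{data} under $R\,dP/\E[R]$. We use \eqref{nelson} only in Section \ref{SEC:global}.

\subsection{Dynamical problem and main result}

Since $H_k(x+y;\sigma)=\sum_\ell\binom k\ell H_\ell(x;\sigma)y^{k-\ell}$, the renormalized $k$th power of $u=z+w$ is
\begin{equation}\label{nonlin}
\wick{u^k}=\NN(w)=\sum_{\ell=0}^k\binom k\ell\,\wick{z^\ell}\,w^{k-\ell}.
\end{equation}
As usual, the products are defined by smoothing $w$ and passing to the limit; see Lemma~\ref{LEM:holder} and Remark \ref{REM:product}. The Wick ordered NLW is
\begin{equation}\label{WNLW}
\begin{cases}
\dt^2u-\Delta u+\rho u+\wick{u^k}=0\\
(u,\dt u)|_{t=0}=(\phi_0^\omega,\phi_1^\omega).
\end{cases}
\end{equation}
As in \cite{OT}, we call $u=z+w$ a solution if
\begin{equation}\label{duhamel}
w=-\I\NN(w),\qquad\text{where}\qquad \I F(t)=\int_0^t\frac{\sin((t-t')\jb{\nabla})}{\jb{\nabla}}F(t')\,dt'.
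\end{equation}
The critical regularity of the problem is
\[
\scrit=\max\Big(1-\frac1m,\ \frac34-\frac1{2m}\Big),
\]
which equals $\frac14$ for $m=1$ and $1-\frac1m$ for $m\ge2$. The hyperbolic Sobolev spaces $X^{s,b}_T$ are recalled in Section \ref{SEC:local}. The following is the main result of \cite{OT}.

\begin{theorem}[{\cite[Theorem 1.2]{OT}}]\label{THM:local}
Let $m\in\N$ and $\rho>0$. There are constants $C,c>0$ and events $\Omega_T\subset\Omega$, $0<T\le1$, such that:
\begin{itemize}
\item[\textup{(i)}] $P(\Omega_T^c)\le C\exp(-T^{-c})$.
\item[\textup{(ii)}] For $\omega\in\Omega_T$, the problem \eqref{WNLW} has a solution $u$ which belongs to
\[
S(t)(\phi_0^\omega,\phi_1^\omega)+C([-T,T];H^s(\T^2))\cap X^{s,b}_T\ \subset\ C([-T,T];H^{-\eps}(\T^2))
\]
for all $s\in(\scrit,1)$, $b\in(\frac12,1]$ and $\eps>0$. In each of these classes $S(t)(\phi_0^\omega,\phi_1^\omega)+C([-T,T];H^s)\cap X^{s,b}_T$, it is the only solution.
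\end{itemize}
\end{theorem}

The decomposition $u=z+w$ goes back to McKean \cite{McKean}, Bourgain \cite{BO96}, and Da Prato and Debussche \cite{DPD1,DPD2}. In \cite{OT}, the Wick powers are bounded in negative Sobolev spaces by the Wiener chaos estimate, that is, by hypercontractivity. Then \eqref{duhamel} is solved in $X^{s,b}_T$ by duality, interpolation, Strichartz estimates and the fractional Leibniz rule, with separate nonlinear estimates for $m=1$ and $m\ge2$.

The simplest later argument that we know is due to Gubinelli, Koch, Oh and Tolomeo \cite{GKOT}; see also \cite{ORT,OOT}. They observed that Sobolev's inequality can replace the Strichartz estimates when $s$ is close to $1$. That argument still relies on the Wiener chaos estimate and on product estimates in fractional Sobolev spaces, and it gives uniqueness only for $s$ close to $1$. We keep their observation, and we replace the two remaining tools by the following facts.

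\begin{itemize}
\item The part of $\wick{z^\ell}$ with frequencies below $2^j$ has $L^p$ norm at most a power of $j$ (Proposition \ref{PROP:wick}). This follows from the Cauchy--Schwarz inequality, a variance computation, and the moments of a single Gaussian variable.
\item A distribution with this property can be inserted in H\"older's inequality, provided the other factors have logarithmic smoothness (Lemma \ref{LEM:holder}). This follows by inspecting Fourier supports.
\end{itemize}

The operator $\I$ gains a power of the frequency from $L^2$ to $L^{2k}$, which absorbs all logarithms. One contraction then gives existence, the bound (i), and the regularity for all $s<1$ at once. This part of the proof is self-contained. The classical linear Strichartz theory is used only to extend uniqueness down to $\scrit$, through a single nonlinear estimate valid for all $m$. Some such input is needed there, because $w^k$ need not be integrable for $w\in H^s(\T^2)$ when $s$ is close to $\scrit$.

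\begin{remark}
Playing the logarithmic growth of $\wick{z_N^\ell}$ against its power rate of convergence is Nelson's idea \cite{Nelson}, and the logarithmic divergence of the linear solution is also exploited in the global theory of \cite{GKOT}. Huang \cite{Huang} avoids hypercontractivity in the construction of the Gibbs measure by a different, martingale, method. Our norms are of the classical logarithmic Besov type (see \cite{CD,KS} for such spaces and for multipliers at smoothness zero), and Lemma \ref{LEM:holder} is a crude form of the Besov product rule used in \cite{DPD2}.

Without hypercontractivity we obtain moment bounds of order $p^{\ell+1}$ in place of $p^{\ell/2}$. This affects only the value of $c$, which is not specified in \cite[Theorem 1.2]{OT}. Our proof gives $c=\frac1{2k+3}$.
\end{remark}

The same estimates yield the global result, which was announced by Bourgain \cite{BO99} and is stated in \cite{OT} with a reference to the invariant measure argument of \cite{BO96}.

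\begin{theorem}[{\cite[Theorem 1.5]{OT}}]\label{THM:global}
Almost surely, \eqref{WNLW} has a global solution, with the regularity and uniqueness of Theorem \ref{THM:local}\,\textup{(ii)} on every interval $[-T,T]$. The Gibbs measure is invariant under the resulting dynamics.
\end{theorem}

\section{Probabilistic tools}\label{SEC:prob}

This section introduces the norms that we use and constructs the Wick powers. We write $L^q_TL^r_x=L^q([-T,T];L^r(\T^2))$ and $L^q_{T,x}=L^q_TL^q_x$. Implicit constants may depend on $m$, $\rho$, fixed exponents, and an upper bound for $T$. They never depend on the moment exponent $p$.

\subsection{Hermite polynomials and logarithmic norms}

The Hermite polynomials are given by
\begin{equation}\label{gen}
e^{\lambda x-\frac12\sigma\lambda^2}=\sum_{\ell\ge0}\frac{\lambda^\ell}{\ell!}H_\ell(x;\sigma).
\end{equation}

\begin{lemma}\label{LEM:hermite}
Let $(X,X')$ be a centered real Gaussian vector with variances $\sigma,\sigma'$, and let $2\le p<\infty$. Then
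\[
\E\big[H_\ell(X;\sigma)H_\ell(X';\sigma')\big]=\ell!\,\big(\E[XX']\big)^\ell,
\qquad
\|H_\ell(X;\sigma)\|_{L^p(\Omega)}\le C_\ell\,(p\sigma)^{\ell/2}.
\]
\end{lemma}

\begin{proof}
The product of the two generating functions has expectation $e^{\lambda\lambda'\E[XX']}$, which gives the identity. The bound holds because $H_\ell(X;\sigma)$ is a linear combination of the terms $\sigma^iX^{\ell-2i}$, and $\|X\|_{L^p(\Omega)}\le\sqrt{p\sigma}$.
\end{proof}

Fix a smooth radial function $\chi:\R^2\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\ge1$, let $\Q_j$ be the Fourier multiplier in $x$ with symbol $\chi(2^{-j}n)$. Its kernel $K_j$ is a periodized dilate of a Schwartz function, and
\begin{equation}\label{kernel}
\|K_j\|_{L^1}\les1,\qquad\|K_j\|_{L^\infty}\les4^j.
\end{equation}
Let $\Delta_1=\Q_1$ and $\Delta_j=\Q_j-\Q_{j-1}$ for $j\ge2$, so that $\jb{n}\sim2^j$ on the support of the symbol of $\Delta_j$. For $E=L^q_TL^r_x$ with $1\le q,r\le\infty$, set
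\[
\|f\|_{E^+}=\sum_{j\ge1}j^{k}\|\Delta_jf\|_E,
\qquad
\|F\|_{E^-}=\sup_{j\ge1}j^{-k}\|\Q_jF\|_E.
\]
These norms define Banach spaces of distributions with $E^+\subset E\subset E^-$. Note that $\|\Delta_jF\|_E\le2j^k\|F\|_{E^-}$.

\subsection{Stochastic estimate on the Wick powers}

\begin{proposition}\label{PROP:wick}
Let $1\le\ell\le k$ and $2\le p<\infty$. Then, uniformly in $j$, $N$, $t$ and $x$,
\begin{equation}\label{pointwise}
\big\|\Q_j\wick{z_N^\ell}(t,x)\big\|_{L^p(\Omega)}\les p^{\ell+1}j^{\ell/2}.
\end{equation}
For every $T>0$, the sequence $\wick{z_N^\ell}$ converges in $L^p(\Omega;(L^p_{T,x})^-)$, and its limit $\wick{z^\ell}$ has norm $\les p^{\ell+1}$ in this space.
\end{proposition}

\begin{proof}
By Minkowski's inequality, \eqref{kernel} and Lemma \ref{LEM:hermite},
\begin{equation}\label{crude}
\big\|\Q_j\wick{z_N^\ell}(t,x)\big\|_{L^{2p}(\Omega)}\les\big(p\log(2N)\big)^{\ell/2}.
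\end{equation}
This proves \eqref{pointwise} for $N\le4^j$. Now let $N=4^i$ with $i\ge j$, let $N\le M\le4N$, and put
\[
D=\Q_j\big(\wick{z_M^\ell}-\wick{z_N^\ell}\big)(t,x).
\]
By \eqref{data}, for all $N'\ge N$ we have
\[
\E\big[z_{N'}(t,y)z_N(t,y')\big]=\gamma_N(y-y'),\qquad\gamma_N(y)=\sum_{|n|\le N}\jb{n}^{-2}e^{in\cdot y}.
\]
Here $|\gamma_N|,|\gamma_M|\le\sigma_M\les i$, and $\|\gamma_M-\gamma_N\|_{L^2}\les N^{-1}$ by Plancherel's identity. Lemma~\ref{LEM:hermite} and \eqref{kernel} therefore give
\begin{align*}
\E[D^2]&=\ell!\iint K_j(x-y)K_j(x-y')\,(\gamma_M^\ell-\gamma_N^\ell)(y-y')\,dy\,dy'\\
&\les4^j\sigma_M^{\ell-1}\|\gamma_M-\gamma_N\|_{L^1}\les4^{j-i}\,i^{\ell}.
\end{align*}
By the Cauchy--Schwarz inequality, $\E|D|^p\le\|D\|_{L^2(\Omega)}\|D\|_{L^{2p}(\Omega)}^{p-1}$. With \eqref{crude}, this yields
\[
\|D\|_{L^p(\Omega)}\les2^{-(i-j)/p}(pi)^{\ell/2}.
\]
Writing $i=j+a\le j(1+a)$, we see that the sum of these bounds over $i\ge j$ is at most
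\[
(pj)^{\ell/2}\sum_{a\ge0}2^{-a/p}(1+a)^{\ell/2}\les p^{\ell+1}j^{\ell/2}.
\]
By telescoping, \eqref{pointwise} holds for all $N$. Moreover, for fixed $j$, the sequence $\Q_j\wick{z_N^\ell}(t,x)$ is Cauchy in $L^p(\Omega)$, uniformly in $(t,x)$.

Finally, bounding the supremum over $j$ by a sum and using Fubini's theorem, we have
\[
\|F\|_{L^p(\Omega;(L^p_{T,x})^-)}\les\sum_{j\ge1}j^{-k}\sup_{t,x}\|\Q_jF(t,x)\|_{L^p(\Omega)}.
\]
Since $k\ge3$, the series $\sum_j j^{-k/2}$ converges. The remaining claims follow from \eqref{pointwise} and dominated convergence.
\end{proof}

\section{Local well-posedness of the Wick ordered NLW}\label{SEC:local}

We first prove the product estimate and two linear estimates, and then deduce Theorem~\ref{THM:local}.

\subsection{H\"older's inequality with one rough factor}

\begin{lemma}\label{LEM:holder}
Let $0\le d\le k$. Let $E=L^q_TL^r_x$ and $E_\nu=L^{q_\nu}_TL^{r_\nu}_x$, $0\le\nu\le d$, where all exponents lie in $[1,\infty]$, $\frac1q=\sum_\nu\frac1{q_\nu}$ and $\frac1r=\sum_\nu\frac1{r_\nu}$. If $F\in E_0^-$ and $f_\nu\in E_\nu^+$, then the limit
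\begin{equation}\label{product}
Ff_1\cdots f_d=\lim_{j\to\infty}F\cdot\Q_jf_1\cdots\Q_jf_d
\end{equation}
exists in $E^-$, and
\[
\|Ff_1\cdots f_d\|_{E^-}\les\|F\|_{E_0^-}\prod_{\nu=1}^d\|f_\nu\|_{E_\nu^+}.
\]
\end{lemma}

\begin{proof}
Fix $j_0,\dots,j_d\ge1$, with maximum $J$, and let $g=\Delta_{j_1}f_1\cdots\Delta_{j_d}f_d$. Only the frequencies of $F$ with $|n|\le(k+1)2^{J+1}\le2^{J+k}$ contribute to $\Q_{j_0}(Fg)$, so we may replace $F$ by $\Q_{J+k}F$ there. Since $J+k\les j_0j_1\cdots j_d$, \eqref{kernel} and H\"older's inequality give
\[
j_0^{-k}\|\Q_{j_0}(Fg)\|_E\les\|F\|_{E_0^-}\prod_{\nu=1}^dj_\nu^k\|\Delta_{j_\nu}f_\nu\|_{E_\nu}.
\]
Take the supremum over $j_0$ and sum over $j_1,\dots,j_d$.
\end{proof}

\begin{remark}\label{REM:product}
The product \eqref{product} is multilinear, symmetric in the $f_\nu$, local in time, and independent of the exponents. It is the pointwise product when $F\in E_0$. Since $\Q_jw\to w$ in $X^{s,b}_T$, it agrees with any definition of $\wick{z^\ell}\,w^d$ that extends the case of spatially smooth $w$ continuously to $X^{s,b}_T$. In particular, it agrees with the definition in \cite{OT}.
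\end{remark}

\subsection{Hyperbolic Sobolev spaces and linear estimates}

The space $X^{s,b}$ has the norm
\[
\|w\|_{X^{s,b}}=\big\|\jb{n}^s\big(1+\big||\tau|-\jb{n}\big|\big)^b\,\widehat w(\tau,n)\big\|_{\ell^2_nL^2_\tau},
\]
and $X^{s,b}_T$ is the space of restrictions to $[-T,T]$, with the quotient norm. In the contraction argument we measure the solution and the nonlinearity, respectively, in
\[
Y_T=(L^{2k}_{T,x})^+\qquad\text{and}\qquad G_T=(L^2_{T,x})^-.
\]

\begin{lemma}\label{LEM:energy}
\textup{(i)} If $F$ vanishes outside a set of times of measure $h$, then
\[
\|\I F\|_{Y_T}\les h^{1/2}\|F\|_{G_T}.
\]

\noindent\textup{(ii)} Let $s<1$. Then $G_T$ embeds in $L^2_TH^{s-1}_x$, and $\I$ maps the latter space boundedly into $C([-T,T];H^s)\cap C^1([-T,T];H^{s-1})\cap X^{s,1}_T$.
\end{lemma}

\begin{proof}
(i) Bernstein's inequality $\|\Delta_jf\|_{L^{2k}}\les2^{j(1-1/k)}\|\Delta_jf\|_{L^2}$ gives
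\begin{equation}\label{bernstein}
\|\I F\|_{Y_T}\les\sum_{j\ge1}j^k2^{-j/k}\|\Delta_jF\|_{L^1_TL^2_x},
\end{equation}
and $\|\Delta_jF\|_{L^1_TL^2_x}\le2h^{1/2}j^k\|F\|_{G_T}$.

(ii) The embedding holds because $\sum_jj^k2^{j(s-1)}<\infty$. Extend $F$ by zero to $t\in\R$, and let $\psi\in C_c^\infty(\R)$ equal $1$ on $[-T,T]$. On this interval,
\[
\I F=\sum_\pm e^{\pm it\jb{\nabla}}a_\pm(t),\qquad
a_\pm(t)=\pm\frac{\psi(t)}{2i}\int_0^te^{\mp it'\jb{\nabla}}\jb{\nabla}^{-1}F(t')\,dt'.
\]
The claim follows, since $a_\pm\in H^1(\R;H^s)$ and $\big||\tau|-\jb{n}\big|\le|\tau\mp\jb{n}|$.
\end{proof}

The rest of this subsection is needed only for uniqueness. Call $(q,r)$ admissible if $2\le r<\infty$ and $0\le\frac1q\le\frac14-\frac1{2r}$, and set $s(q,r)=1-\frac1q-\frac2r$. For such pairs and $b>\frac12$, the Strichartz estimates state that
\begin{equation}\label{strichartz}
\|e^{\pm it\jb{\nabla}}f\|_{L^q_TL^r_x}\les\|f\|_{H^{s(q,r)}},
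\qquad
\|w\|_{L^q_TL^r_x}\les\|w\|_{X^{s(q,r),b}_T}.
\end{equation}
For the first, see \cite{GV,KT} on $\R^2$ and \cite[Theorem 1]{CDM} on compact manifolds. The second follows from the first by transference \cite[Lemma 2.9]{Tao}. We also use the Christ--Kiselev lemma \cite{CK}: if $B_1,B_2$ are Banach spaces, $a<q$, and $F\mapsto\int_0^TK(t,t')F(t')\,dt'$ is a bounded operator from $L^a([0,T];B_1)$ to $L^q([0,T];B_2)$ with continuous kernel, then replacing $\int_0^T$ by $\int_0^t$ multiplies its norm by at most $C_{a,q}$.

\begin{lemma}\label{LEM:str}
Let $V_T=(L^{12}_TL^3_x)^+$.

\noindent\textup{(i)} If $s>\scrit$ and $b>\frac12$, then $X^{s,b}_T\subset V_T\cap(L^\kappa_{T,x})^+$ for some $\kappa\in(3m,2k]$.

\noindent\textup{(ii)} Let $0<\eta<\frac12$, $\frac1q=\frac34-\eta$ and $\frac1r=1-\eta$. If $F$ vanishes outside a set of times of measure $h$, then
\[
\|\I F\|_{V_T}\les h^{3\eta/2}\|F\|_{(L^q_TL^r_x)^-}.
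\]
\end{lemma}

\begin{proof}
(i) The pair $(12,3)$ is admissible and $s(12,3)=\frac14<s$. The pair $(q,\kappa)$ with $\frac1q=\min(\frac1\kappa,\frac14-\frac1{2\kappa})$ is also admissible, with $q\ge\kappa$ and
\[
s(q,\kappa)=\max\Big(1-\frac3\kappa,\ \frac34-\frac3{2\kappa}\Big).
\]
This equals $\scrit$ at $\kappa=3m$, so it is less than $s$ for $\kappa$ slightly larger. By \eqref{strichartz}, the norms of $\Delta_jw$ in $L^{12}_TL^3_x$ and in $L^\kappa_{T,x}$ then decay geometrically for $w\in X^{s,b}_T$.

(ii) Let $\frac1{\tilde q}=\frac14-\frac\eta2$ and $\frac1{\tilde r}=\eta$. This pair is admissible, $\tilde r'=r$, and $s(\tilde q,\tilde r)=\frac34-\frac32\eta$. Let $\Pi_j$ be the sharp projection onto the frequency support of $\Delta_j$. By \eqref{strichartz} for $(12,3)$ and its dual for $(\tilde q,\tilde r)$, the operators
\[
F\mapsto\int_0^Te^{\pm i(t-t')\jb{\nabla}}\jb{\nabla}^{-1}\Pi_jF(t')\,dt'
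\]
have norm $\les2^{j(\frac14+s(\tilde q,\tilde r)-1)}=2^{-3\eta j/2}$ from $L^{\tilde q'}_tL^r_x$ to $L^{12}_tL^3_x$. Negative times are symmetric. Since $\tilde q'<12$ and $\frac1{\tilde q'}-\frac1q=\frac32\eta$, the Christ--Kiselev lemma and H\"older's inequality in time give
\[
\|\Delta_j\I F\|_{L^{12}_TL^3_x}\les2^{-3\eta j/2}\,h^{3\eta/2}\,\|\Delta_jF\|_{L^q_TL^r_x}.
\]
Multiply by $j^k$ and sum.
\end{proof}

\subsection{Proof of Theorem \ref{THM:local}}

Let
\[
\Lambda_T=1+\sum_{\ell=1}^k\big\|\wick{z^\ell}\big\|_{(L^{2k}_{T,x})^-}.
\]
Then $\|\wick{z^\ell}\|_{(L^{\kappa/\ell}_{T,x})^-}\les\Lambda_T$ for $0\le\ell\le k$ and $\max(\ell,1)\le\kappa\le2k$, where $\kappa/0=\infty$.

\medskip
\noindent$\bullet$ \textbf{Step 1: Existence and regularity.}
Apply Lemma \ref{LEM:holder} to each term of \eqref{nonlin}, with $E_0=L^{2k/\ell}_{T,x}$ and $E_1=\dots=E_{k-\ell}=L^{2k}_{T,x}$. For $w_1,w_2$ in the ball of radius $A\ge1$ in $Y_T$, we obtain
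\begin{equation}\label{lip}
\begin{split}
\|\NN(w_1)\|_{G_T}&\les\Lambda_TA^k,\\
\|\NN(w_1)-\NN(w_2)\|_{G_T}&\les\Lambda_TA^{k-1}\|w_1-w_2\|_{Y_T}.
\end{split}
\end{equation}
Let $T\le1$. By Lemma \ref{LEM:energy}\,(i) with $h=2T$, there is $c_0>0$ such that $w\mapsto-\I\NN(w)$ is a contraction of the closed unit ball of $Y_T$ on the event
\[
\Omega_T=\{\Lambda_1\le c_0T^{-1/2}\}.
\]
Its fixed point $w$ solves \eqref{duhamel}. As $\NN(w)\in G_T$, Lemma \ref{LEM:energy}\,(ii) shows that $w\in C([-T,T];H^s)\cap X^{s,b}_T$ for all $s<1$ and $b\le1$.

\medskip
\noindent$\bullet$ \textbf{Step 2: The exceptional set.}
By Proposition \ref{PROP:wick}, $\|\Lambda_1\|_{L^p(\Omega)}\le C_0p^{k+1}$ for all $p\ge2k$. Take $p=T^{-c}$ with $c=\frac1{2k+3}$. Since $c(k+1)<\frac12$, Chebyshev's inequality gives, for small $T$,
\[
P(\Omega_T^c)\le\big(C_0c_0^{-1}T^{\frac12-c(k+1)}\big)^p\le e^{-p}=\exp(-T^{-c}).
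\]
Enlarging $C$ covers the remaining $T\le1$. This proves (i).

\medskip
\noindent$\bullet$ \textbf{Step 3: Uniqueness.}
As in the deterministic theory \cite{LS}, we regard the difference of two solutions as a solution of a linear equation with a potential. Let $s>\scrit$, $b>\frac12$ and $w_1,w_2\in X^{s,b}_T$, and put $v=w_1-w_2$. Take $\kappa$ from Lemma \ref{LEM:str}\,(i), and set $\eta=\frac23-\frac{2m}\kappa\in(0,\frac13]$.

The difference $\NN(w_1)-\NN(w_2)$ is a linear combination of the terms
\[
\wick{z^\ell}\,w_1^{a_1}w_2^{a_2}\,v,\qquad\ell+a_1+a_2=2m.
\]
Apply Lemma \ref{LEM:holder} with $L^{\kappa/\ell}_{T,x}$ for the Wick power, $L^\kappa_{T,x}$ for each factor $w_1$ or $w_2$, and $L^{12}_TL^3_x$ for $v$. The resulting exponents are
\[
\frac1q=\frac{2m}\kappa+\frac1{12}=\frac34-\eta,\qquad\frac1r=\frac{2m}\kappa+\frac13=1-\eta.
\]
The case $w_2=0$ shows that $\NN$ is well defined on $X^{s,b}_T$. In general, we obtain
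\begin{equation}\label{diff}
\|\NN(w_1)-\NN(w_2)\|_{(L^q_{T'}L^r_x)^-}\le B\|v\|_{V_{T'}},\qquad0<T'\le T,
\end{equation}
where $B<\infty$ depends on $\Lambda_T$, $w_1$ and $w_2$, but not on $T'$.

Suppose that $w_1$ and $w_2$ both solve \eqref{duhamel} and agree on $[-T_0,T_0]$, as they do for $T_0=0$. Then $\NN(w_1)-\NN(w_2)$ vanishes on this interval. For $T'=\min(T_0+h,T)$, Lemma~\ref{LEM:str}\,(ii) and \eqref{diff} give
\[
\|v\|_{V_{T'}}\les Bh^{3\eta/2}\|v\|_{V_{T'}}.
\]
Hence $v=0$ on $[-T',T']$ if $h$ is small, independently of $T_0$. After finitely many steps, $w_1=w_2$ on $[-T,T]$. Theorem \ref{THM:local} is proved.\qed

\section{Global dynamics: invariance of the Gibbs measure}\label{SEC:global}

We now prove Theorem \ref{THM:global}. We bound the truncated solutions on long intervals by combining Duhamel's formula with invariance, as in \cite{DPD1,DPD2}, and then compare two truncations, as in \cite{BB}.

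Let $u_N$ be the solution with data \eqref{data} of
\[
\dt^2u_N-\Delta u_N+\rho u_N+\PP_NH_k(\PP_Nu_N;\sigma_N)=0.
\]
The modes $|n|>N$ evolve linearly, which preserves their Gaussian law. The modes $|n|\le N$ form a finite-dimensional Hamiltonian system, whose energy is coercive because $H_{k+1}(\,\cdot\,;\sigma_N)$ is bounded below. Hence $u_N$ is global. By Liouville's theorem and conservation of energy, the law of $(u_N,\dt u_N)(t)$ under $R_N\,dP$ does not depend on $t$.

The function $w_N=u_N-z$ satisfies $w_N=-\I\PP_N\NN_N(w_N)$, where $\NN_N(w)=H_k(z_N+w;\sigma_N)$ is \eqref{nonlin} with $\wick{z_N^\ell}$ in place of $\wick{z^\ell}$. Define $\Lambda_{T,N}$ by the same substitution. Then \eqref{lip} holds for $\NN_N$ with $\Lambda_{T,N}$. Note also that $\PP_N$ has norm at most $1$ on $G_T$. Fix any $T>0$.

\medskip
\noindent$\bullet$ \textbf{Step 1: A uniform bound.}
We have $\NN_N(w_N)=H_k(\PP_Nu_N;\sigma_N)$. By \eqref{bernstein} and invariance, followed by the Cauchy--Schwarz inequality, \eqref{nelson} and \eqref{pointwise},
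\[
\E\big[R_N\|w_N\|_{Y_T}\big]\les\sum_{j\ge1}j^k2^{-j/k}\,\E\big[R_N\|\Delta_j\wick{z_N^k}(0)\|_{L^2_x}\big]\les1.
\]
Since $R_N\to R>0$ in probability, $\|w_N\|_{Y_T}$ is bounded in probability. So is $\Lambda_{T,N}$, by Proposition \ref{PROP:wick}.

\medskip
\noindent$\bullet$ \textbf{Step 2: Convergence.}
Let $M\ge N$, and work on the event where $\|w_N\|_{Y_T}$, $\|w_M\|_{Y_T}$, $\Lambda_{T,N}$ and $\Lambda_{T,M}$ are at most $A$. Write
\begin{align*}
w_M-w_N&=e-\I\PP_N\big[\NN_N(w_M)-\NN_N(w_N)\big],\\
e&=-\I(\PP_M-\PP_N)\NN_M(w_M)-\I\PP_N\big[\NN_M(w_M)-\NN_N(w_M)\big].
\end{align*}
The first term of $e$ contains only blocks with $2^{j+1}>N$. Thus \eqref{bernstein} and Lemma \ref{LEM:holder} give
\[
\|e\|_{Y_T}\le C_A\,\delta_{M,N},\qquad
\delta_{M,N}=N^{-\frac1{2k}}+\sum_{\ell=1}^k\big\|\wick{z_M^\ell}-\wick{z_N^\ell}\big\|_{(L^{2k}_{T,x})^-}.
\]
Let $y(t)=\|w_M-w_N\|_{Y_t}$, with $y(0)=0$. Split $\NN_N(w_M)-\NN_N(w_N)$ into its parts on $\{|t'|\le t\}$ and on $\{t<|t'|\le t+h\}$. For $t+h\le T$, Lemma \ref{LEM:energy}\,(i) and \eqref{lip} yield
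\[
y(t+h)\le C_A\big(\delta_{M,N}+y(t)+h^{1/2}y(t+h)\big).
\]
Taking $C_Ah^{1/2}\le\frac12$ and iterating, we get $y(T)\le C_A'\delta_{M,N}$. Now $\delta_{M,N}\to0$ in probability by Proposition \ref{PROP:wick}. In view of Step 1, $w_N$ is Cauchy in probability in $Y_T$. Let $w$ be its limit and $u=z+w$.

\medskip
\noindent$\bullet$ \textbf{Step 3: Conclusion.}
By Lemma \ref{LEM:holder}, $\NN_N(w_N)\to\NN(w)$ in probability in $G_T$. Hence $\PP_N\NN_N(w_N)\to\NN(w)$ in probability in $L^2_TH^{s-1}_x$, for $s<1$. By Lemma \ref{LEM:energy}\,(ii), $w$ almost surely solves \eqref{duhamel} and has the stated regularity, and $(u_N,\dt u_N)(t)\to(u,\dt u)(t)$ in probability in $H^{-\eps}\times H^{-1-\eps}$.

The uniqueness proof in Section \ref{SEC:local} applies for every $T$ with $\Lambda_T<\infty$. The solutions obtained for $T=1,2,\dots$ therefore define a single global solution almost surely. Finally, if $\Phi$ is bounded and continuous on $H^{-\eps}\times H^{-1-\eps}$, then \eqref{nelson} gives
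\[
\E\big[R\,\Phi(u(t),\dt u(t))\big]=\lim_{N\to\infty}\E\big[R_N\Phi(u_N(t),\dt u_N(t))\big]=\E\big[R\,\Phi(\phi_0^\omega,\phi_1^\omega)\big].
\]
This is the invariance of the Gibbs measure.\qed

\end{document}
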